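\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,float}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OC}{\mathcal{O}(\mathcal{C})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FP}{\mathrm{FPdim}}

\title{A short classification of modular fusion categories with few twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Schopieray's classification of modular fusion categories with at most three distinct twists. Applying the relation $(ST)^3=\tau S^2$ to a few explicit vectors either expresses the global dimension in terms of the twists, or forces the Frobenius--Schur exponent to be at most $5$. No tables of representations or of modular data are needed. We also add four products of Fibonacci categories to the original list.
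\end{abstract}

\section{Introduction}

The modular data of a modular fusion category $\C$ is a pair of matrices $S,T$, indexed by the simple objects, which generate a projective representation of $\mathrm{SL}(2,\mathbb{Z})$. The matrix $T$ is diagonal. Its entries are the \emph{twists} of $\C$, and its order $N$ is the Frobenius--Schur exponent. Bounding the number of distinct twists does not bound the rank, as the doubles of elementary abelian $2$-groups and $3$-groups show. Schopieray \cite{few} proved that, for at most three twists, the families with $N=2$ and $N=3$ are the only source of infinitely many examples, and he listed the remaining categories. (For these two families see \cite[Theorem 3.2]{BR} and \cite{WW}.) We reprove this classification as Theorems \ref{th:two} and \ref{th:three}, with no assumption of unitarity or of positivity of dimensions. The list for three twists needs a small correction, explained in Note \ref{note}.

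The proof in \cite{few}, which is the only earlier one we know, starts from the Nobs--Wolfart tables of irreducible representations of $\mathrm{SL}(2,\mathbb{Z}/n\mathbb{Z})$ and enumerates the possible spectra of $T$. The cases are then settled using Witt equivalence, de-equivariantization, estimates for algebraic $d$-numbers, the classification in global dimension $25$, the list of modular data of rank $8$, and an inspection of $204$ sets of modular data of twisted doubles. We use none of these.

Our argument works with the vectors $u_k=(\dim(X)\theta_X^k)_X$. The images of $u_{-1},u_0,u_1$ under $S$ are known in every modular fusion category, and when there are at most three twists these vectors span all the $u_k$. With three twists $1,\theta,\eta$ this leads to a dichotomy. If the tensor unit is the only simple object with trivial twist, then
\[
\dim(\C)=\frac{|1-\theta|^2\,|1-\eta|^2}{|\theta+\eta|^2},
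\]
and taking norms bounds the rank. Otherwise $\eta=\theta^{-1}$ and $N\leq5$. After this only $N=5$ and $N=4$ need attention. The first is decided by one matrix entry, and the second by the degree of one polynomial over $\mathbb{F}_2$.

Several ingredients are borrowed. From \cite{few} we keep the grouping of simple objects by twist, the use of Galois conjugation to position the twists, and the idea that for $N=4$ the objects of trivial twist form a Lagrangian subcategory. Lemma \ref{lem:rank} is a variant of an argument of Ostrik \cite[Lemma 4.2.2 and Remark 4.2.3]{remarks}, with the geometric mean (used also in \cite{CPS}) in place of the arithmetic mean. Lemma \ref{lem:fib} is modelled on \cite[Example 5.1.2(v)]{remarks}. Detecting $3$-cocycles on subgroups of order $2$ follows Goff, Mason and Ng \cite{GMN}, and the degree argument applied to them is Chevalley's. Recovering dimensions from the eigenvalues of a small representation of the modular group is in the spirit of Tuba and Wenzl \cite{TW}.

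Section \ref{sec:mfc} states the results we quote and proves the rank bound. Section \ref{sec:vectors} records the identities for the vectors $u_k$, and Section \ref{sec:main} contains the classification. Figure \ref{fig:notation} collects the notation, most of which agrees with \cite{few}.

\begin{figure}[H]
\centering
\begin{tabular}{|c|l|}
\hline Notation & Meaning\\\hline\hline
$\OC$ & isomorphism classes of simple objects of $\C$\\
$d_X,\ \theta_X$ & categorical dimension and twist of $X\in\OC$\\
$D,\ N$ & global dimension $\sum_Xd_X^2$, and order of $T$\\
$\C_\zeta,\ D_\zeta$ & $\{X\in\OC:\theta_X=\zeta\}$, and the sum of $d_X^2$ over this set\\
$\tau_k,\ \tau$ & Gauss sum $\sum_Xd_X^2\theta_X^k$, and $\tau:=\tau_1$\\
$\zeta_m,\ \varphi$ & $\exp(2\pi i/m)$, and $(1+\sqrt5)/2$\\
$\|\alpha\|$ & geometric mean of the absolute values of the Galois conjugates of $\alpha$\\\hline
\end{tabular}
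\caption{Notation}\label{fig:notation}
\end{figure}

\section{Modular fusion categories}\label{sec:mfc}

Throughout, $\C$ is a modular fusion category over $\mathbb{C}$ with an arbitrary spherical structure, and $S$ is normalized as the matrix $\tilde s$ of \cite[Section 3.1]{BK}. Facts (M1)--(M4) are standard \cite{BK,EGNO,ENO}. Facts (M5)--(M7) are needed only in Sections \ref{sec:5} and \ref{sec:4}.

\begin{itemize}
\item[(M1)] The $d_X$ are nonzero real algebraic integers and the $\theta_X$ are roots of unity. The matrix $S$ is symmetric, $S_{X,\one}=d_X$, and $S/\sqrt D$ is unitary. Moreover $(ST)^3=\tau S^2$ and $\tau\bar\tau=D$.
\item[(M2)] $S_{X,Y}=\theta_X^{-1}\theta_Y^{-1}\sum_WN_{X^*,Y}^W\theta_Wd_W$, where $N_{X^*,Y}^W$ is the multiplicity of $W$ in $X^*\otimes Y$.
\item[(M3)] The characters of the Grothendieck ring are the maps $X\mapsto S_{X,Z}/d_Z$ for $Z\in\OC$. One of them is $\FP$, and $|d_X|\leq\FP(X)$.
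\item[(M4)] For each automorphism $\sigma$ of $\mathbb{C}$ there is a \emph{Galois conjugate} modular fusion category, with the same fusion rules and with modular data $\sigma(S),\sigma(T)$. In particular each $d_X^2$ is totally positive.
\item[(M5)] Each $d_X$ lies in $\mathbb{Q}(\zeta_N)$ \cite[Proposition 5.7]{NS}.
\item[(M6)] If $\tau$ is real, $s:=S/\tau$, and $jk\equiv1\pmod N$, then $T^jsT^ksT^js^{-1}$ is a signed permutation matrix. This is \cite[Theorem II(iii),(iv)]{DLN} for the representation of $\mathrm{SL}(2,\mathbb{Z})$ defined by $s,T$.
\item[(M7)] If a fusion subcategory $\mathcal{D}\subset\C$ is modular, then so is its centralizer $\mathcal{D}'$, and $\C\simeq\mathcal{D}\boxtimes\mathcal{D}'$ \cite[Theorem 4.2]{Mu}.
\end{itemize}

\subsection{Categories of small rank}

\begin{example}\label{ex:pointed}
A pointed modular fusion category is braided equivalent to $\C(G,q)$ for a nondegenerate quadratic form $q$ on a finite abelian group $G$ \cite[Section 8.4]{EGNO}. The twist of $g\in G$ is $d_gq(g)$, where $g\mapsto d_g\in\{\pm1\}$ is a character. Up to isomorphism there are two such forms on each of the cyclic groups $C_2$, $C_3$, $C_5$. There are four on $C_4$, indexed by the primitive eighth root of unity $q(1)$. A form on $C_2^2$ either takes only the values $\pm1$, or takes a value $\pm i$ and is then an orthogonal sum of two forms on $C_2$.
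\end{example}

\begin{example}\label{ex:small}
There are four braided fusion categories of rank $2$ with fusion rule $Y\otimes Y\cong\one\oplus Y$, and all are modular. These are the Fibonacci categories $\C(\mathfrak{sl}_2,5,q)_{\mathrm{ad}}$. We write them as $\F_\alpha$, where $\alpha=\theta_Y$ is a primitive fifth root of unity. By Ostrik's classification \cite{rank2,rank3}, a modular fusion category of rank at most $3$ is pointed, a Fibonacci category, one of the eight Ising categories $\mathcal{I}_q$, or one of the six categories $\C(\mathfrak{sl}_2,7,q)_{\mathrm{ad}}$. The braided equivalence classes are tabulated in \cite[Section 5.1]{DS}.
\end{example}

\begin{lemma}\label{lem:fp}
Suppose $|d_X|\geq1$ for all $X\in\OC$. Then $\FP(X)=|d_X|$ for all $X\in\OC$, and there is an invertible object $Z$ with $S_{X,Z}=|d_X|d_Z$ for all $X\in\OC$.
\end{lemma}

\begin{proof}
By (M3), choose $Z$ with $\FP(X)=S_{X,Z}/d_Z$ for all $X$. Then
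\[
D=\sum_Xd_X^2\leq\sum_X\FP(X)^2=D/d_Z^2\leq D.
\]
So $\FP(X)=|d_X|$ for all $X$, and $\FP(Z)=|d_Z|=1$.
\end{proof}

The function $\|\cdot\|$ of Figure \ref{fig:notation} is multiplicative, and is at least $1$ on nonzero algebraic integers.

\begin{lemma}\label{lem:rank}
We have $\mathrm{rank}(\C)\leq\|D\|$. If equality holds, then $\C$ is pointed.
\end{lemma}

\begin{proof}
The numbers $d_X^2/D$ are totally positive with sum $1$. Bounding the geometric mean of the conjugates of each by the arithmetic mean gives
\[
\mathrm{rank}(\C)/\|D\|\leq\sum_X\|d_X^2/D\|\leq1.
\]
If equality holds, then every $d_X^2/D$ is rational and equal to $1/\|D\|$. So $d_X^2=d_\one^2=1$ for all $X$, and $\C$ is pointed by Lemma \ref{lem:fp}.
\end{proof}

Let $\zeta\neq1$ be a root of unity of order $m$. Evaluating the $m$th cyclotomic polynomial at $1$ shows that $\|1-\zeta\|^2=p^{2/(p^k-p^{k-1})}$ if $m=p^k$ is a prime power, and $\|1-\zeta\|=1$ otherwise. Hence
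\begin{equation}\label{eq:norms}
\|1-\zeta\|^2=4,\ 3,\ \sqrt5\quad\text{for }m=2,\ 3,\ 5\text{ respectively},\qquad\|1-\zeta\|^2\leq2\quad\text{for all other }m.
\end{equation}

\subsection{Twisted doubles}\label{sec:doubles}

The following facts are used only in Section \ref{sec:4}. All cocycles are normalized.

\begin{itemize}
\item[(D1)] Suppose all $d_X$ are positive integers, and $\C$ has a fusion subcategory of dimension $\sqrt D$ on which the twist is trivial. Then $\C$ is equivalent to $\mathcal{Z}(\mathrm{Vec}_G^\omega)$, with its positive spherical structure, for a group $G$ of order $\sqrt D$ and some $\omega\in H^3(G,\mathbb{C}^\times)$ (\cite[Theorem 4.5]{DGNO07}, \cite[Theorem 4.64]{DGNO}).
\item[(D2)] For $g\in G$, let $A_g$ be the twisted group algebra of the centralizer of $g$, with basis elements $[x]$ and product $[x][y]=\omega(g,x,y)\,\omega(x,y,g)\,\omega(x,g,y)^{-1}[xy]$. The simple objects of $\mathcal{Z}(\mathrm{Vec}_G^\omega)$ supported on the conjugacy class of $g$ correspond to the simple $A_g$-modules. The twist is the scalar by which $[g]$ acts \cite{CGR}.
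\item[(D3)] Identify $C_2^n$ with $\mathbb{F}_2^n$. Then $H^3(C_2^n,\mathbb{C}^\times)$ is an $\mathbb{F}_2$-vector space, with a basis represented by the following functions of $(x,y,z)$ \cite[Chapter 2]{dWP}:
\[
(-1)^{x_jy_jz_j},\qquad(-1)^{x_jy_kz_k}\quad(j<k),\qquad(-1)^{x_jy_kz_l}\quad(j<k<l).
\]
\end{itemize}
We write $\omega_n$ for the product of all the cocycles listed in (D3).

\section{The modular group relation}\label{sec:vectors}

Let $e\in\mathbb{C}^{\OC}$ be the coordinate vector of $\one$, and put $u_k:=(d_X\theta_X^k)_{X\in\OC}$ for $k\in\mathbb{Z}$. Then $Te=e$, $Tu_k=u_{k+1}$, $\overline{u_k}=u_{-k}$ and $u_j^\top u_k=\tau_{j+k}$.

\begin{lemma}
In any modular fusion category,
\begin{equation}\label{eq:basic}
Se=u_0,\qquad Su_0=De,\qquad Su_1=\tau u_{-1},\qquad Su_{-1}=\bar\tau u_1,
\end{equation}
and
\begin{equation}\label{eq:second}
\bar\tau\,TSu_2=\tau\,Su_{-2}.
\end{equation}
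\end{lemma}

\begin{proof}
The first two identities hold because $u_0$ is the column of $S$ at $\one$, it is real, and $S\overline S=D\cdot\mathrm{Id}$. Now write $(ST)^3=\tau S^2$ as $TSTST=\tau S$. Applying this to $e$, $u_{-1}$ and $u_{-2}$ in turn gives $TSu_1=\tau u_0$, then $Du_1=\tau Su_{-1}$, and then \eqref{eq:second}.
\end{proof}

\section{Fixed number of distinct twists}\label{sec:main}

If $1$ is the only twist, then $\tau=D$, so $D=D^2$ and $\C\simeq\mathrm{Vec}$. For two and three twists, the figures below show the twists for the positive spherical structure whenever there is a choice.

\subsection{Two twists}

\begin{theorem}[{\cite[Theorem 5.1]{few}}]\label{th:two}
If a modular fusion category has exactly two twists $1,\theta$, and $N\neq2$, then it is braided equivalent to a category in Figure \ref{fig:two}.
\end{theorem}

\begin{figure}[H]
\centering
$\begin{array}{|c|cccc|}
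\hline\C&\#/\simeq&\FP(\C)&\theta&N\\\hline\hline
\C(C_2,q)&2&2&q(1)&4\\
\C(C_3,q)&2&3&q(1)&3\\
\F_\alpha&4&\sqrt5\,\varphi&\alpha&5\\\hline
\end{array}$
\caption{The categories with two twists and $N\neq2$}\label{fig:two}
\end{figure}

\begin{proof}
Every twist is a root of $(x-1)(x-\theta)$, so $u_1-(1+\theta)u_0+\theta u_{-1}=0$. Applying $S$ gives
\[
\tau u_{-1}+\theta\bar\tau u_1=(1+\theta)\tau\bar\tau e.
\]
A coordinate in $\C_\theta$ gives $\tau=-\theta^3\bar\tau$. The coordinate at $\one$ then reads $\theta(1-\theta^2)\bar\tau=(1+\theta)\tau\bar\tau$. Since $\theta\neq-1$, we get $\tau=\theta(1-\theta)$, so $\|D\|=\|1-\theta\|^2\leq3$ by \eqref{eq:norms}. By Lemma \ref{lem:rank}, the category has rank $2$ or is pointed of rank $3$. Now apply Examples \ref{ex:pointed} and \ref{ex:small}.
\end{proof}

\subsection{Three twists}

\begin{theorem}[{cf.\ \cite[Theorem 5.3]{few}}]\label{th:three}
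If a modular fusion category has exactly three twists $1,\theta,\eta$, and $N\neq3$, then it is braided equivalent to a category in Figure \ref{fig:three}.
\end{theorem}

\begin{figure}[H]
\centering
$\begin{array}{|c|cccc|}
\hline\C&\#/\simeq&\FP(\C)&\theta,\eta&N\\\hline\hline
\C(C_2,q)\boxtimes\C(C_2,\bar q)&1&4&i,-i&4\\
\C(C_2,q)\boxtimes\C(C_2,q)&2&4&-1,\alpha&4\\
\C(C_4,q)&4&4&-1,\alpha&8\\
\mathcal{I}_q&8&4&-1,\alpha&16\\
\C(\mathfrak{sl}_2,7,q)_{\mathrm{ad}}&6&\frac74\csc^2(\pi/7)&\alpha,\alpha^3&7\\\hline
\C(C_5,q)&2&5&\alpha,\alpha^{-1}&5\\
\F_\alpha\boxtimes\F_{\alpha^{-1}}&2&5\varphi^2&\alpha,\alpha^{-1}&5\\
\F_\alpha\boxtimes\F_\alpha&4&5\varphi^2&\alpha,\alpha^2&5\\\hline
\C(C_4^2,q),\ q(x,y)=i^{x^2+xy+y^2}&1&16&i,-i&4\\
\mathcal{Z}(\mathrm{Vec}_{C_2^3}^{\omega_3})&1&64&i,-i&4\\\hline
\end{array}$
\caption{The categories with three twists and $N\neq3$; in each row $\alpha$ is a primitive $N$th root of unity}\label{fig:three}
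\end{figure}

\begin{note}\label{note}
Figure \ref{fig:three} differs in two places from Figure 6 in the arXiv version of \cite{few}; we have not compared it with the journal version. First, the four categories $\F_\alpha\boxtimes\F_\alpha$ are absent there. Their simple objects have twists $1,\alpha,\alpha,\alpha^2$, so they must be included. Second, six forms on $C_4$ are counted there. The two with $q(1)=\pm i$ are degenerate, and should be replaced by the two categories $\C(C_2,q)\boxtimes\C(C_2,q)$.
\end{note}

From now on $\C$ has exactly three twists $1,\theta,\eta$. The names $\theta$ and $\eta$ may be exchanged freely. Put
\[
\mu:=\theta\eta\,\bar\tau/\tau,\qquad\text{so that }|\mu|=1.
\]

\begin{lemma}\label{lem:ineq}
We have $|1+\mu\theta|<|1-\theta|\,|\theta-\eta|$.
\end{lemma}

\begin{proof}
Let $v:=u_1-(1+\eta)u_0+\eta u_{-1}$ and $c:=(\theta-1)(\theta-\eta)/\theta$. Then $v_X=c\,d_X$ for $X\in\C_\theta$, and $v_X=0$ otherwise. By \eqref{eq:basic}, $(Sv)_X=\tau(\theta^{-1}+\mu)d_X$ for $X\in\C_\theta$. Also $(Sv)_\one=u_0^\top v=cD_\theta\neq0$. Since $S/\sqrt D$ is unitary,
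\[
DD_\theta|1+\mu\theta|^2=\sum_{X\in\C_\theta}|(Sv)_X|^2<\sum_{X\in\OC}|(Sv)_X|^2=DD_\theta|c|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:A}
Suppose $\C_1=\{\one\}$. Then $\mu\theta\eta=1$ and
\begin{equation}\label{eq:D}
D\,|\theta+\eta|^2=|1-\theta|^2\,|1-\eta|^2.
\end{equation}
Moreover $\|D\|\leq4$ or $N\in\{3,5\}$.
\end{proposition}

\begin{proof}
Let $\kappa:=(1-\theta)(1-\eta)\neq0$. The hypothesis gives $u_1-(\theta+\eta)u_0+\theta\eta u_{-1}=\kappa e$. Applying $S$ and reading the coordinate at $X\neq\one$, we get $\tau\theta_X^{-1}+\mu\tau\theta_X=\kappa$. So $\theta$ and $\eta$ are the two roots of $\mu\tau x^2-\kappa x+\tau$. Hence $\mu\theta\eta=1$ and $\mu\tau(\theta+\eta)=\kappa$, which gives \eqref{eq:D}.

Suppose $\|D\|>4$. Neither twist is $-1$, since \eqref{eq:D} would then give $D=4$. As $\theta+\eta$ is a nonzero algebraic integer, \eqref{eq:D} also gives $\|1-\theta\|^2\|1-\eta\|^2\geq\|D\|>4$. By \eqref{eq:norms} one of the twists, say $\eta$, has order $p\in\{3,5\}$, and we choose $p=3$ if possible. Then $\|1-\theta\|>1$, so the order $m$ of $\theta$ is a prime power. We must show that $m=p$.

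If not, then $m\geq4$, and after Galois conjugation we may assume that $\eta=\zeta_p$ and $\theta=\exp(ix)$ with $0<x\leq2\pi/3$. Indeed, if $p\nmid m$ we can take $\theta=\zeta_m$. If $p^2\mid m$, then the automorphisms fixing $\zeta_p$ can multiply $\theta$ by any $p$th root of unity. Now $0\leq\cos(x-\pi/p)\leq1\leq2\cos(\pi/p)$, so
\[
|1-\theta|\,|\theta-\eta|=2\,|\cos(x-\pi/p)-\cos(\pi/p)|\leq2\cos(\pi/p)=|1+\eta^{-1}|.
\]
Since $\eta^{-1}=\mu\theta$, this contradicts Lemma \ref{lem:ineq}.
\end{proof}

Write $(x-1)(x-\theta)(x-\eta)=x^3-ax^2+bx-\theta\eta$, so that $a=1+\theta+\eta$ and $b=\theta+\eta+\theta\eta$. Every twist is a root of this polynomial. Together with \eqref{eq:basic}, this gives
\begin{equation}\label{eq:u2}
u_2=au_1-bu_0+\theta\eta u_{-1},\qquad Su_2=\tau(au_{-1}+\mu u_1)-bDe.
\end{equation}
Taking the complex conjugate of the first identity and applying $S$ gives $Su_{-2}=\bar\tau(\bar au_1+\bar\mu u_{-1})-\bar bDe$.

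\begin{proposition}\label{prop:B}
Suppose $\C_1\neq\{\one\}$ and $N\neq3$. Then $\eta=\theta^{-1}$, $\tau$ is real, and $N\in\{4,5\}$.
\end{proposition}

\begin{proof}
Substitute the formulas for $Su_{\pm2}$ into \eqref{eq:second}. The coordinate at $X\neq\one$, divided by $Dd_X$, reads $a+\mu\theta_X^2=\bar a\theta_X+\bar\mu\theta_X^{-1}$. By hypothesis each of the three twists is taken by some $X\neq\one$, so
\[
\mu x^3-\bar ax^2+ax-\bar\mu=\mu(x-1)(x-\theta)(x-\eta).
\]
The constant terms give $\mu\theta\eta=\bar\mu$. The linear terms then give $1+\theta+\eta=\mu(\theta+\eta)+\bar\mu$, that is,
\[
(\mu-1)(\theta+\eta-\bar\mu)=0.
\]
\begin{enumerate}
\item If $\mu=1$, then $\eta=\theta^{-1}$ and $\tau$ is real. Lemma \ref{lem:ineq} reads $|1+\theta|<|1-\theta|^2|1+\theta|$.
\item If $\theta+\eta=\bar\mu$, then $(\theta+\eta)^2=\theta\eta$, so $\eta/\theta$ has order $3$. Hence $|1+\mu\theta|=|2\theta+\eta|=\sqrt3=|\theta-\eta|$, and Lemma \ref{lem:ineq} reads $\sqrt3<\sqrt3\,|1-\theta|$.
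\end{enumerate}
In both cases $|1-\theta|>1$. This applies to every Galois conjugate of $\C$, and $|1-\zeta_m|\leq1$ for $m\geq6$. So $\theta$ has order at most $5$, and by symmetry so does $\eta$. In the second case one of them must then have order $3$, hence both do, and $N=3$. So we are in the first case, and $N\in\{4,5\}$.
\end{proof}

If $\|D\|\leq4$, then $\C$ has rank $3$ or is pointed of rank $4$, by Lemma \ref{lem:rank}. By Examples \ref{ex:pointed} and \ref{ex:small}, such a category with three twists is in the first five rows of Figure \ref{fig:three}. By Propositions \ref{prop:A} and \ref{prop:B}, two cases of Theorem \ref{th:three} remain: $N=5$, and twists $1,i,-i$ with $\tau$ real.

\subsubsection{$N=5$}\label{sec:5}

Here every $d_X$ lies in $\mathbb{Z}[\varphi]$, by (M1) and (M5).

\begin{lemma}
If $N=5$, then $D=5\varphi^{\pm2}$ or $\C$ is pointed of rank $5$.
\end{lemma}

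\begin{proof}
Suppose $\eta\neq\theta^{-1}$. Exchanging names if necessary, $\eta=\theta^2$. By Proposition \ref{prop:B} we have $\C_1=\{\one\}$, so \eqref{eq:D} gives $D=5/|1+\theta|^2=5\varphi^{\pm2}$.

Suppose $\eta=\theta^{-1}$. Then $\mu=1$ and $\tau$ is real, by Proposition \ref{prop:A} or \ref{prop:B}, so $D=\tau^2$ and $\tau_4=\bar\tau=\tau$. After Galois conjugation we may assume $\theta=\zeta_5$, so that $a=b=\varphi$. By \eqref{eq:u2}, $\tau_2=u_0^\top u_2=\varphi^2\tau-\varphi\tau^2$. With $s=S/\tau$ we have $se=s^{-1}e=u_0/\tau$, so the $(\one,\one)$ entry of $T^2sT^3sT^2s^{-1}$ is
\[
\frac{u_3^\top Su_2}{\tau^3}=\frac{\tau(\varphi\tau_2+\tau_4)-\varphi\tau^2}{\tau^3}=\frac{\varphi^2+1}{\tau}-\varphi^2.
\]
By (M6) this is $1$, $0$ or $-1$. Since $\varphi^2+1=\sqrt5\,\varphi$, we get $\tau=1$, $\sqrt5/\varphi$ or $\sqrt5$ respectively. The first is impossible as $D>1$, and the second gives $D=5\varphi^{-2}$.

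Let $\tau=\sqrt5$. As $\tau$ is real, $D_\theta=D_\eta$. So $5-\sqrt5=D-\tau=(2-\theta-\theta^{-1})D_\theta$, which gives $D_\theta=D_\eta=2$. Since $2$ is not a square in $\mathbb{Z}[\varphi]$, each of $\C_\theta$ and $\C_\eta$ has at least two elements. Thus $\mathrm{rank}(\C)\geq5=\|D\|$, and $\C$ is pointed of rank $5$ by Lemma \ref{lem:rank}.
\end{proof}

\begin{lemma}\label{lem:fib}
If $N=5$ and $D=5\varphi^{\pm2}$, then $\C\simeq\F_\alpha\boxtimes\F_\beta$ for some $\alpha,\beta$.
\end{lemma}

\begin{proof}
After Galois conjugation we may assume $D=5\varphi^2$. Then $\sum_{X\neq\one}d_X^2=4+5\varphi$ is less than $16$, and its conjugate $9-5\varphi$ is less than $1$. So for $X\neq\one$, the number $|d_X|=j+k\varphi$, with $j,k\in\mathbb{Z}$, lies in $(0,4)$ and has conjugate in $(-1,1)$. The difference of the two is $k\sqrt5$, so $k\in\{0,1,2\}$, and the only solutions are $\varphi$ and $\varphi^2$. Their squares are $1+\varphi$ and $2+3\varphi$. Comparing with $4+5\varphi$ and using Lemma \ref{lem:fp}, we see that the simple objects have Frobenius--Perron dimensions $1,\varphi,\varphi,\varphi^2$.

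Let $\FP(Y)=\varphi$. Then $Y\otimes Y^*\cong\one\oplus W$, where $W$ is simple and self-dual with $\FP(W)=\varphi$. By Frobenius reciprocity $Y$ is a summand of $W\otimes Y$. Its complement has Frobenius--Perron dimension $1$, so it is $\one$. Hence $Y\cong W^*\cong W$, and $Y$ generates a Fibonacci category $\F_\alpha$. By (M7), $\C$ is the product of $\F_\alpha$ and a modular category of rank $2$. The latter is not pointed, so it is some $\F_\beta$.
\end{proof}

The twists of $\F_\alpha\boxtimes\F_\beta$ are $1,\alpha,\beta,\alpha\beta$. They take exactly three values if and only if $\beta=\alpha^{\pm1}$. This gives the three rows of Figure \ref{fig:three} with $N=5$.

\subsubsection{$N=4$}\label{sec:4}

Here the twists are $1,i,-i$ and $\tau$ is real. So $\tau=D_1$ and $D=D_1^2$. The case $D=4$ was treated above, so assume $D\neq4$.

\emph{Reduction to positive dimensions.} By (M1) and (M5) the $d_X$ are nonzero integers, so Lemma \ref{lem:fp} applies; let $Z$ be as there. Since $D=\FP(\C)$, there is a spherical structure with dimensions $|d_X|$ \cite[Proposition 8.23]{ENO}. Its twists are $\theta_X^+=\theta_X|d_X|/d_X$. By (M2), the equation $S_{Z,X}=|d_X|d_Z$ becomes
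\[
\theta_{Z^*\otimes X}=\theta_Z\theta_X^+.
\]
The permutation $X\mapsto Z^*\otimes X$ of $\OC$ preserves $d_X^2$. If $\theta_Z=\pm i$, it exchanges $\C_1$ with its complement, so $D=2D_1$ and $D=4$. Hence $\theta_Z=1$, and the positive spherical structure has the same set of twists and the same numbers $D_\zeta$. We may therefore assume that all $d_X$ are positive.

\emph{The category is a twisted double.} The vector $v:=(u_1+u_{-1})/2$ has $v_X=d_X$ on $\C_1$ and vanishes elsewhere. By \eqref{eq:basic}, $Sv=D_1v$, so
\[
\sum_{Y\in\C_1}S_{X,Y}\,d_Y=\sum_{Y\in\C_1}d_Xd_Y^2\qquad\text{for all }X\in\C_1.
\]
By (M2), $|S_{X,Y}|\leq d_Xd_Y$. Hence $S_{X,Y}=d_Xd_Y$ for all $X,Y\in\C_1$, and by (M2) again every simple summand of $X^*\otimes Y$ lies in $\C_1$. So $\C_1$ spans a fusion subcategory of dimension $\sqrt D$ with trivial twist. By (D1), $\C\simeq\mathcal{Z}(\mathrm{Vec}_G^\omega)$.

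\emph{The group and the cocycle.} Let $g\in G$ have order $m>1$. By (D2), the twists of the simple objects supported on the class of $g$ are the eigenvalues of multiplication by $[g]$ on $A_g$. This operator permutes the lines $\mathbb{C}[x]$ in cycles of length $m$, so its spectrum is stable under multiplication by $\zeta_m$. The spectrum lies in $\{1,i,-i\}$, so $m=2$ and the spectrum is $\{i,-i\}$. Thus $G\cong C_2^n$ for some $n$. Since $[g]^2=\omega(g,g,g)$, we also have $\omega(g,g,g)=-1$ for every nontrivial $g$.

Take $\omega$ to be a product of distinct cocycles from (D3). Then $\omega(x,x,x)=(-1)^{f(x)}$, where $f$ is the sum of the corresponding monomials $x_j$, $x_jx_k$, $x_jx_kx_l$. We have shown that $f(x)=1$ for all $x\neq0$, so as functions on $\mathbb{F}_2^n$,
\[
f(x)=1+(1+x_1)\cdots(1+x_n).
\]
Square-free monomials are linearly independent functions on $\mathbb{F}_2^n$. Hence every nonconstant square-free monomial occurs in $f$. This forces $n\leq3$ and $\omega=\omega_n$. Conversely, for $n\leq3$ the same computation shows that $\mathcal{Z}(\mathrm{Vec}_{C_2^n}^{\omega_n})$ has twists $1,i,-i$.

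So there is exactly one category with $D=16$, exactly one with $D=64$, and no other with $D\neq4$. The form $q(x,y)=i^{x^2+xy+y^2}$ on $C_4^2$ is nondegenerate, takes the values $1,i,-i$, and has Gauss sum $4$. Therefore $\C(C_4^2,q)$ is the category with $D=16$. This gives the last two rows of Figure \ref{fig:three} and completes the proof of Theorem \ref{th:three}.\qed

\begin{thebibliography}{99}

\bibitem{BK}
B.~Bakalov and A.~Kirillov, Jr.
\newblock {\em Lectures on Tensor Categories and Modular Functors}.
\newblock University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem{BR}
P.~Bruillard and E.~C. Rowell.
\newblock Modular categories, integrality and Egyptian fractions.
\newblock {\em Proc. Amer. Math. Soc.}, 140(4):1141--1150, 2012.

\bibitem{CGR}
A.~Coste, T.~Gannon, and P.~Ruelle.
\newblock Finite group modular data.
\newblock {\em Nuclear Phys. B}, 581(3):679--717, 2000.

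\bibitem{CPS}
A.~Czenky, J.~Plavnik, and A.~Schopieray.
\newblock On Frobenius--Schur exponent bounds.
\newblock arXiv:2404.06643.

\bibitem{dWP}
M.~de~Wild~Propitius.
\newblock {\em Topological Interactions in Broken Gauge Theories}.
\newblock PhD thesis, University of Amsterdam, 1995. arXiv:hep-th/9511195.

\bibitem{DLN}
C.~Dong, X.~Lin, and S.-H. Ng.
\newblock Congruence property in conformal field theory.
\newblock {\em Algebra Number Theory}, 9(9):2121--2166, 2015.

\bibitem{DS}
J.~Dong and A.~Schopieray.
\newblock Near-integral fusion.
\newblock arXiv:2407.15955.

\bibitem{DGNO07}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock Group-theoretical properties of nilpotent modular categories.
\newblock arXiv:0704.0195.

\bibitem{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock On braided fusion categories. I.
\newblock {\em Selecta Math. (N.S.)}, 16(1):1--119, 2010.

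\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock {\em Tensor Categories}.
\newblock Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock On fusion categories.
\newblock {\em Ann. of Math. (2)}, 162(2):581--642, 2005.

\bibitem{GMN}
C.~Goff, G.~Mason, and S.-H. Ng.
\newblock On the gauge equivalence of twisted quantum doubles of elementary abelian and extra-special 2-groups.
\newblock {\em J. Algebra}, 312(2):849--875, 2007.

\bibitem{Mu}
M.~M\"uger.
\newblock On the structure of modular categories.
\newblock {\em Proc. London Math. Soc. (3)}, 87(2):291--308, 2003.

\bibitem{NS}
S.-H. Ng and P.~Schauenburg.
\newblock Congruence subgroups and generalized Frobenius--Schur indicators.
\newblock {\em Comm. Math. Phys.}, 300(1):1--46, 2010.

\bibitem{rank2}
V.~Ostrik.
\newblock Fusion categories of rank 2.
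\newblock {\em Math. Res. Lett.}, 10(2--3):177--183, 2003.

\bibitem{rank3}
V.~Ostrik.
\newblock Pre-modular categories of rank 3.
\newblock {\em Mosc. Math. J.}, 8(1):111--118, 2008.

\bibitem{remarks}
V.~Ostrik.
\newblock Remarks on global dimensions of fusion categories.
\newblock In {\em Tensor Categories and Hopf Algebras}, Contemp. Math. 728, pages 169--180. Amer. Math. Soc., 2019.

\bibitem{few}
A.~Schopieray.
\newblock Modular fusion categories with few twists.
\newblock {\em Ann. Represent. Theory}, 3(1):113--140, 2026.
\newblock Numbered references are to arXiv:2509.02501.

\bibitem{TW}
I.~Tuba and H.~Wenzl.
\newblock Representations of the braid group $B_3$ and of $\mathrm{SL}(2,\mathbb{Z})$.
\newblock {\em Pacific J. Math.}, 197(2):491--510, 2001.

\bibitem{WW}
Z.~Wan and Y.~Wang.
\newblock Classification of spherical fusion categories of Frobenius--Schur exponent 2.
\newblock {\em Algebra Colloq.}, 28(1):39--50, 2021.

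\end{thebibliography}

\end{document}
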